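\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}

\title{Curves with ample normal bundle on point blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A basic question about positivity in higher codimension is whether it forces cycles to move. Hartshorne conjectured that a smooth subvariety with ample normal bundle has a multiple that moves in a large family (Conj.\ III.4.4, \cite{H70}). Fulton and Lazarsfeld found a surface for which this fails (\cite{FL}). For curves the conjecture is, to our knowledge, open in every ambient dimension $n\geq3$, although Ottem proved that such a curve has big class (\cite{Ottem}).

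One might hope to proceed in stages, beginning with varieties whose cycles are understood, such as projective space or the projective bundles over curves whose effective cones were computed by Fulger (\cite{Fulger}), and leaving varieties of general type for last. We show that there are no such stages. Once weighted blow-ups of finitely many points are allowed, any single variety contains the whole problem. We do not prove or disprove the conjecture itself.

We work over $\mathbb C$, and neighborhoods are taken in the classical topology unless stated otherwise. Let $C$ be a smooth irreducible curve in the smooth locus of a projective variety $V$. We say that \textit{a multiple of $C$ moves} if, for some $m\geq1$, the cycle $mC$ belongs to an irreducible closed subset of the Chow variety of $V$ whose members cover $V$. \textit{Hartshorne's conjecture for curves} asserts that this happens whenever $N_{C/V}$ is ample.

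Let $Y$ be a smooth projective variety. Choose an integer $e\geq1$, distinct points $q_1,\ldots,q_\delta$ and germs $b_i\in\fm_{q_i}\setminus\fm_{q_i}^2$. We call the blow-up of $Y$ along the ideals
$$(b_i)+\fm_{q_i}^{e},\qquad i=1,\ldots,\delta,$$
a \textit{weighted point blow-up} of $Y$. Its weights at each point are $(e,1,\ldots,1)$. The germs may be holomorphic, because only a finite jet of each one matters.

\begin{thm}\label{main}
Let $X$ and $Y$ be any two smooth projective varieties of the same dimension $n\geq3$, and let $C\subset X$ be a smooth irreducible curve with ample normal bundle. Then there exist
\begin{enumerate}
\item a weighted point blow-up $P$ of $Y$,
\item a smooth irreducible curve $\Gamma$ in the smooth locus of $P$, with ample normal bundle,
\item a connected smooth neighborhood $U$ of $\Gamma$ and a holomorphic map $h:U\to X$ of generic rank $n$ with $h(\Gamma)=C$.
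\end{enumerate}
\end{thm}

\noindent No relation between $X$ and $Y$ is assumed. For example, $X$ may be of general type while $Y=\bP^n$. Deformations of cycles can be pushed forward by $h$, which gives the following consequence.

\begin{cor}\label{equiv}
Fix one smooth projective variety $Y$ of dimension $n\geq3$. Hartshorne's conjecture for curves holds on all smooth projective $n$-folds if, and only if, it holds on the weighted point blow-ups of $Y$. In particular, it is equivalent to its special case for smooth rational $n$-folds.
\end{cor}

The closest earlier work concerns formal meromorphic functions. Hartshorne proved that those along a smooth connected subvariety of positive dimension with ample normal bundle form a finite extension of the ambient function field (\cite{H68}). Gieseker showed that this extension is realized by an \'etale neighborhood (\cite{Gieseker}). When the extension is trivial, the subvariety is called G3 (\cite{HM}). The familiar way to obtain a nontrivial extension is to use an unramified covering of the ambient variety. Theorem \ref{main} shows that, for curves on weighted point blow-ups of $\bP^n$, the extension can contain any prescribed function field of transcendence degree $n$.

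The map $h$ is built from a local inverse of a finite map to $\bP^n$. The obstacle is the ramification divisor, which in general meets every curve. Blow-ups separate a curve from this divisor, but they make its normal bundle less positive, and the proof consists in keeping this loss small. The first step uses Harder--Narasimhan filtrations and Miyaoka's description of the nef cone of a projective bundle over a curve, the case of divisors in \cite{Fulger}.

\begin{prop}\label{p:div}
Let $X$ and $C$ be as in Theorem \ref{main}. There are a generically finite morphism $X_1\to X$ from a smooth projective $n$-fold, a smooth irreducible divisor $E\subset X_1$ with image $C$, and an ample divisor $M$ on $E$ such that $E|_E\cdot M^{n-2}>0$.
\end{prop}

\noindent The normal bundle of a complete intersection curve of large degree in $E$ is then very positive in the directions tangent to $E$, but only slightly positive in the remaining direction. We choose the curve to have high order contact with the ramification divisor wherever they meet. Removing a point of contact of order $j$ costs at most $j$ in the tangent directions, and only $1$ in the remaining one. The precise statement is the following.

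\begin{prop}\label{p:etale}
Let $X_1$ be a smooth projective variety of dimension $n\geq3$, let $E\subset X_1$ be a smooth irreducible divisor, and let $M$ be an ample divisor on $E$ with $E|_E\cdot M^{n-2}>0$. There are a finite morphism $\varphi:X_1\to\bP^n$, a smooth irreducible curve $B\subset E$ cut out by $n-2$ ample divisors, and weighted point blow-ups $X'\to X_1$ and $P\to\bP^n$ such that:
\begin{enumerate}
\item the strict transform $B'$ of $B$ lies in the smooth locus of $X'$ and has ample normal bundle;
\item the induced rational map $\varphi':X'\dashrightarrow P$ is defined and \'etale along $B'$, and is injective on $B'$.
\end{enumerate}
\end{prop}

On a rational variety it is tempting to move a curve inside cones or ruled surfaces on which it is positive. In the last section we show that this cannot work in general. There is a curve with ample normal bundle on a weighted point blow-up of $\bP^n$ such that every surface on which it is positive is of general type, apart from the surfaces in a fixed proper closed subset.

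\section{The proof of the main result}

We denote by $\mu_{\min}(N)$ and $\mu_{\max}(N)$ the extreme Harder--Narasimhan slopes of a vector bundle $N$ on a smooth projective curve. The following facts are standard (Section 6.4, \cite{Laz}).
\begin{itemize}
\item The bundle $N$ is ample if, and only if, $\mu_{\min}(N)>0$.
\item Pullback by a finite map of smooth curves multiplies the slopes by the degree of the map.
\item If $N'\subset N$ have the same rank, then $\mu_{\min}(N')\leq\mu_{\min}(N)$.
\item For an extension, $\mu_{\min}$ is at least the smaller of its values on the two terms.
\end{itemize}
Projective bundles parametrize quotients.

We first explain how the corollary follows from the theorem.

\begin{lem}\label{push}
Let $\Gamma\subset P$ and $C\subset X$ be smooth irreducible curves in the smooth loci of projective $n$-folds. Let $U$ be a connected smooth neighborhood of $\Gamma$, and let $h:U\to X$ be holomorphic of generic rank $n$, with $h(\Gamma)=C$. If a multiple of $\Gamma$ moves, then a multiple of $C$ moves.
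\end{lem}

\begin{proof}
The classical topology on a Chow variety is that of convergence of currents, and the supports of the cycles vary continuously (see \cite{BM}). We claim that $mC$ lies in an irreducible covering family if, and only if, the following holds:
\begin{quote}
$(*)$ for every neighborhood $\mathcal W$ of $mC$ in the Chow variety, the union of the supports of the cycles in $\mathcal W$ has nonempty interior.
\end{quote}

Finitely many components of the Chow variety pass through $mC$, and each sweeps out a Zariski closed set. If $(*)$ holds, one of these sets is $X$. Conversely, let $T$ be an irreducible covering family containing $mC$, and let $I\subset T\times X$ be the incidence set. By continuity of supports, every component of $I$ maps onto $T$. Some component $I_0$ also maps onto $X$. The preimage of $\mathcal W$ in $I_0$ is open and nonempty, so it contains a smooth point at which $I_0\to X$ is a submersion. This gives $(*)$.

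Assume now that $(*)$ holds for $m\Gamma$. The cycles close to $m\Gamma$ are supported in $U$. Their pushforwards by $h$ are algebraic by Chow's theorem and depend continuously on the cycle, and $h_*(m\Gamma)=m'C$ with $m'>0$. Given a neighborhood $\mathcal W$ of $m'C$, the cycles that push forward into $\mathcal W$ therefore cover a nonempty open set $O\subset U$. Shrink $O$ so that $h|_O$ is an open embedding. No curve meeting $O$ is contracted by $h$, so the cycles in $\mathcal W$ cover $h(O)$.
\end{proof}

The lemma shows in particular that the property depends only on a neighborhood of the curve. It is thus unaffected by resolving the singularities of a weighted point blow-up. Hence Theorem \ref{main} implies Corollary \ref{equiv}, whose last assertion is the case $Y=\bP^n$.

We now begin the construction by making the normal bundle of $C$ almost semistable. Put $r=n-1\geq2$.

\begin{lem}\label{balance}
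There are a generically finite morphism $X_0\to X$ from a smooth projective $n$-fold, and a smooth irreducible curve $C_0\subset X_0$ mapping onto $C$, whose normal bundle $N$ satisfies
$$r\leq\mu_{\min}(N)\leq\mu_{\max}(N)<r+1.$$
\end{lem}

\begin{proof}
Take a cyclic cover of $X$ of large degree, branched along a smooth very ample divisor transverse to $C$. The preimage of $C$ is smooth and irreducible, and its normal bundle is the pullback of $N_{C/X}$. This gives a pair $(X_0,C_0)$ with $\mu_{\min}(N)\geq r$.

Suppose that $\mu_{\max}(N)\geq r+1$, and let $F\subseteq N$ be the largest subbundle of slope $\mu_{\max}(N)$. Choose $p\in C_0$ and a hyperplane $\Lambda$ in the fiber $N_p$ that does not contain $F_p$. By Bertini's theorem there is a smooth complete intersection $Z\subset X_0$ of codimension two which meets $C_0$ only at $p$, and whose tangent space at $p$ maps isomorphically onto $\Lambda$. In suitable local coordinates,
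$$C_0=\{x_2=\ldots=x_n=0\},\qquad Z=\{x_1=x_2=0\}.$$
On the blow-up along $Z$, the strict transform of $C_0$ has equations $x_2/x_1,x_3,\ldots,x_n$. Its normal bundle is therefore $N'=\ker(N\to N_p/\Lambda)$.

By the choice of $\Lambda$, there is an exact sequence
$$0\to F'\to N'\to N/F\to0$$
with $F(-p)\subset F'\subset F$. Since $F$ is semistable, $\mu_{\min}(F')\geq\mu(F)-1\geq r$. It follows that $\mu_{\min}(N')\geq r$, while $\deg N'=\deg N-1$. The degree cannot fall below $r^2$, so after finitely many such blow-ups we reach $\mu_{\max}<r+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:div}]
Let $X_1$ be the blow-up of $X_0$ along $C_0$, with exceptional divisor $E=\bP(N^\vee)$. Let $\xi=-E|_E$ be the tautological class and $f$ the class of a fiber. Then $\xi^r=-\deg N$, $\xi^{r-1}f=1$ and $f^2=0$. By Miyaoka's theorem (\cite{Miyaoka}; Lemma 2.1, \cite{Fulger}), the nef cone of $E$ is spanned by $\xi+\mu_{\max}(N)f$ and $f$. So $M=\xi+(r+1)f$ is ample, and
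$$E|_E\cdot M^{r-1}=\deg N-(r-1)(r+1)\geq r^2-(r^2-1)>0.$$
\end{proof}

We turn to Proposition \ref{p:etale}. The finite map is chosen first, and it stays fixed while the degree of the curve grows.

\begin{lem}\label{proj}
There are a finite morphism $\varphi:X_1\to\bP^n$, with ramification divisor $R$, and a closed subset $\Sigma\subset E$ of dimension at most $n-3$, such that:
\begin{enumerate}
\item the set $W=\{(x,y)\in E\times E: x\neq y,\ \varphi(x)=\varphi(y)\}$ has dimension at most $n-2$;
\item at each point of $(R\cap E)\setminus\Sigma$, the divisor $R$ is smooth and transverse to $E$, and in suitable holomorphic coordinates on the source and the target
\begin{equation}\label{fold}
\varphi(w,x_2,\ldots,x_n)=(w^2,x_2,\ldots,x_n).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Define $\varphi$ by $n+1$ general sections of a very ample line bundle whose sections generate $2$-jets at every point. They have no common zero, so $\varphi$ is a finite morphism. For fixed $x\neq y$, the equality $\varphi(x)=\varphi(y)$ imposes $n$ conditions on the sections. Since $\dim E\times E=2n-2$, this proves the first assertion.

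Fix $x\in E$, and let $J$ denote the Jacobian determinant in local coordinates. Among the $2$-jets at $x$ of maps to $\bP^n$, those with $J(x)=0$ form an irreducible hypersurface. Call such a jet good if $d\varphi_x$ has rank $n-1$ and $dJ_x$ is nonzero both on $\ker d\varphi_x$ and on $T_xE$. This is an open condition. It is satisfied by (\ref{fold}) when $\{w=0\}$ is transverse to $E$. Hence the remaining jets with $J(x)=0$ have codimension at least two. For general $\varphi$ they occur only on a closed subset $\Sigma$ of codimension at least two in $E$.

At a good point, $R$ is smooth and transverse to $E$. We can write $\varphi=(u,x_2,\ldots,x_n)$, where $\partial u/\partial x_1=0$ and $\partial^2u/\partial x_1^2\neq0$ at the origin. The Morse lemma with parameters gives $u=w^2+v(x_2,\ldots,x_n)$, and a coordinate change on the target removes $v$.
\end{proof}

In particular $E\not\subset R$. Let $D=R|_E$, and let $\rho$ be the section of $\cO_E(D)$ that defines it. Put
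$$a=E|_E\cdot M^{n-2}>0,\qquad d=D\cdot M^{n-2},$$
and fix an integer $j\geq2$ with $ja>d$.

\begin{lem}\label{curve}
For $k\gg0$ and $l=jk$, there is a smooth irreducible curve $B\subset E$, cut out by $n-2$ members of $|lM|$, such that:
\begin{enumerate}
\item $R|_B=j(p_1+\ldots+p_\delta)$, for distinct points $p_i\notin\Sigma$;
\item $\varphi|_B$ is an embedding;
\item $E\cdot B>\delta$ and $lM\cdot B>j\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ so large that $kM$ and $lM-D$ are very ample. Let $T\subset E$ be the smooth irreducible surface cut out by $n-3$ general members of $|lM|$, so that $T=E$ if $n=3$. Then $T\cap\Sigma$ is finite, the divisor $D|_T$ is smooth outside $\Sigma$, and $W_T=W\cap(T\times T)$ has dimension at most one.

Choose a general $s\in H^0(E,kM)$. Its zero divisor meets $D|_T$ transversely in points $p_1,\ldots,p_\delta$ outside $\Sigma$, where
$$\delta=kl^{n-3}d=l^{n-2}d/j.$$
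Vanishing at two given points imposes two conditions on $s$. Thus no pair $(p_i,p_{i'})$ belongs to $W_T$, and the points $\varphi(p_i)$ are distinct.

Now choose a general $g\in H^0(E,lM-D)$, and define
$$B=\{s^j=\rho g\}\subset T.$$
Then $B\cap D=\{p_1,\ldots,p_\delta\}$. At $p_i$, after trivializing the line bundles, $s$ and $\rho$ are coordinates on $T$ and $g$ is a unit. So $B$ is smooth at $p_i$ with local parameter $s$, and $\rho|_B$ vanishes there to order exactly $j$.

On $T\setminus D$ the equation of $B$ is $g=s^j/\rho$, and $g$ varies among the sections of a very ample bundle. Passing through one given point of $T\setminus D$ is one affine linear condition on $g$. Passing through two given points is two conditions, and being singular at a given point is three. Therefore, for general $g$:
\begin{itemize}
\item $B\setminus D$ is smooth;
\item no pair of points of $B\setminus D$ belongs to $W_T$;
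\item $B\setminus D$ avoids the finite sets $\varphi^{-1}(\varphi(p_i))$.
\end{itemize}
So $B$ is smooth and $\varphi|_B$ is injective. As a complete intersection of ample divisors, $B$ is connected, hence irreducible.

Away from the $p_i$, the map $\varphi$ is \'etale along $B$. At $p_i$ the curve is tangent to $R$, because $j\geq2$, and $d\varphi$ is injective on $T_{p_i}R$ by (\ref{fold}). Thus $\varphi|_B$ is an embedding. Finally,
\begin{equation}\label{margin}
E\cdot B-\delta=l^{n-2}\Big(a-\frac dj\Big),\qquad lM\cdot B-j\delta=l^{n-2}\big(lM^{n-1}-d\big),
\end{equation}
and both numbers are positive for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:etale}]
Let $p$ be one of the points $p_i$ and let $q=\varphi(p)$. Take coordinates $(w,x_2,\ldots,x_n)$ at $p$ and $(y_1,\ldots,y_n)$ at $q$ as in (\ref{fold}), so that $R=\{w=0\}$. The curve $B$ is tangent to $R$, so its projection to the $x$-coordinates is an immersion at $p$. After making the same change in the coordinates $x_2,\ldots,x_n$ and $y_2,\ldots,y_n$, and writing $z=x_2$, we may assume that
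\begin{equation}\label{eqB}
B=\{w=z^j\theta(z),\ x_3=\ldots=x_n=0\},\qquad\theta(0)\neq0.
\end{equation}
Let $X'$ be the blow-up of $X_1$ along the ideals $(w)+\fm_p^j$, and let $P$ be the blow-up of $\bP^n$ along the ideals $(y_1)+\fm_q^{2j}$, for all the points $p=p_i$.

We first show that $\varphi'$ is \'etale along $B'$. The chart of $X'$ over $p$ on which $z^j$ generates the ideal is smooth, with coordinates
$$z,\qquad w'=w/z^j,\qquad x_t'=x_t/z\quad(3\leq t\leq n).$$
The corresponding chart of $P$ has coordinates $y_2$, $y_1'=y_1/y_2^{2j}$ and $y_t'=y_t/y_2$. In these charts $\varphi'$ is given by
$$y_1'=(w')^2,\qquad y_2=z,\qquad y_t'=x_t',$$
and $B'$ is given by
\begin{equation}\label{eqB'}
w'=\theta(z),\qquad x_3'=\ldots=x_n'=0.
\end{equation}
Since $\theta(0)\neq0$, the map $\varphi'$ is \'etale at the point of $B'$ over $p$. Any point of $B$ other than the $p_i$ lies outside $R$, and its image is not a center of $P\to\bP^n$, because $\varphi|_B$ is injective. So $\varphi'$ is defined and \'etale there too. It is clearly injective on $B'$.

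It remains to prove that $N'=N_{B'/X'}$ is ample. Identify $B'$ with $B$, and put $N_1=N_{B/X_1}$ and $\Delta=p_1+\ldots+p_\delta$. Then $N'$ is a subsheaf of $N_1$, equal to it outside $\Delta$. Near $p$, the bundle $N_1$ has the frame $\partial_w,\partial_{x_3},\ldots,\partial_{x_n}$. A comparison of (\ref{eqB}) with (\ref{eqB'}) shows that $N'$ has the frame
$$z^j\partial_w,\ z\partial_{x_3},\ \ldots,\ z\partial_{x_n}.$$
In particular $N_1(-j\Delta)\subset N'\subset N_1(-\Delta)$.

Consider the exact sequence
$$0\to\cO_B(lM)^{\oplus(n-2)}\to N_1\to\cO_B(E)\to0.$$
The space $T_pR$ is spanned by $\partial_z,\partial_{x_3},\ldots,\partial_{x_n}$, and it is different from $T_pE$. The vector $\partial_z$ is tangent to $B$ at $p$, hence to $E$. So some $\partial_{x_t}$ with $t\geq3$ maps to a local generator of $\cO_B(E)$. Consequently the image of $N'$ in $\cO_B(E)$ is exactly $\cO_B(E)(-\Delta)$. We obtain
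$$0\to K\to N'\to\cO_B(E)(-\Delta)\to0,$$
where $K$ contains $\cO_B(lM)(-j\Delta)^{\oplus(n-2)}$ as a subsheaf of full rank. By the inequalities in Lemma \ref{curve}, both $K$ and the quotient are ample. Hence so is $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $Y=\bP^n$. Apply Propositions \ref{p:div} and \ref{p:etale}, and put $\Gamma=\varphi'(B')$. The map $\varphi'$ is injective on the compact set $B'$ and locally biholomorphic along it. It therefore identifies a connected smooth neighborhood of $B'$ with a neighborhood $U$ of $\Gamma$. In particular $\Gamma$ is smooth with ample normal bundle.

Let $h$ be the inverse of this identification, followed by $X'\to X_1\to X$. It has generic rank $n$. The curve $B$ is cut out by ample divisors in $E$, so it is not contracted by the surjection $E\to C$. Thus $h(\Gamma)=C$.

For arbitrary $Y$, choose a finite morphism $\psi:Y\to\bP^n$. It is flat. After composing it with a general projective transformation, we may assume that it is \'etale over the points $\varphi(p_i)$. By Kleiman's transversality theorem (\cite{Kleiman}), we may also assume that $\psi^{-1}(\varphi(B))$ is smooth. Blowing up commutes with flat base change, so $P_Y=Y\times_{\bP^n}P$ is a weighted point blow-up of $Y$.

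The finite flat map $P_Y\to P$ is \'etale over the exceptional divisors and coincides with $\psi$ elsewhere. Hence the preimage of $\Gamma$ is a smooth curve in the smooth locus of $P_Y$, and its normal bundle is the pullback of $N_{\Gamma/P}$. Take one of its components and a small connected neighborhood of it. Together with the composition of $P_Y\to P$ and $h$, they have the required properties.
\end{proof}

\begin{rem}\normalfont
The assumption $n\geq3$ is necessary. A curve of positive self-intersection on a smooth projective surface is G3 (see Ch.\ V, \cite{H70}). So for $n=2$ the map $h$ would be rational, and $Y$ would dominate $X$.
\end{rem}

\section{An application}

The standard way to make a multiple of a curve move is to find a surface on which the curve is positive, and to apply Riemann--Roch there. Given a curve $\Gamma\subset P$, define a \textit{positive surface along $\Gamma$} to be a morphism $u:S\to P$ from a smooth projective surface, generically finite onto its image, such that $S$ carries an effective nef and big divisor $G$ with $u(G)\subset\Gamma$. For example, a smooth curve in $\bP^n$ has a positive ruled surface through a general point, namely the resolved cone with that vertex. After a weighted blow-up of finitely many points, the situation can be very different.

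\begin{prop}\label{app}
For every $n\geq3$ there are a weighted point blow-up $P$ of $\bP^n$, a smooth irreducible curve $\Gamma$ with ample normal bundle in its smooth locus, and a proper closed subset $\Theta\subset P$, with the following property. If $u:S\to P$ is a positive surface along $\Gamma$ and $u(S)\not\subset\Theta$, then $S$ is of general type.
\end{prop}

\begin{proof}
We show that $u$ lifts to a variety with no other kind of surface. The connectedness argument is of the type used in Nori's weak Lefschetz theorem (\cite{Nori}).

Let $X$ be a product of $n$ curves of genus at least two, and let $C$ be a smooth complete intersection of very ample divisors in $X$. Construct $X'$, $B'$, $P$ and $\Gamma$ as in the previous section, with $Y=\bP^n$. Let $V\subset X'$ be a Zariski open neighborhood of $B'$ on which $\varphi'$ is an \'etale morphism. Let $Z\subset X'$ be a proper closed subset outside which $X'\to X$ is \'etale. Define $\Theta$ as the closure of $\varphi'(V\cap Z)$.

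Let $u:S\to P$ and $G$ be as in the definition, with $u(S)\not\subset\Theta$. By the Hodge index theorem, an effective nef and big Cartier divisor on a normal projective surface has connected support. In particular $G$ is connected.

The morphism $S\times_PV\to S$ is \'etale. Since $B'\to\Gamma$ is an isomorphism, it has a section over $G_{\rm red}$. Let $G'$ be the image of this section, and let $S^\circ$ be the connected component of $S\times_PV$ containing $G'$. By Zariski's main theorem, $S^\circ$ is open in an irreducible normal surface $S'$ with a finite morphism $\nu:S'\to S$.

The set $G'$ is closed in $\nu^{-1}(G)$ because it is complete. It is also open there, because a section of an \'etale morphism is an open immersion. But $\nu^*G$ is nef and big, so $\nu^{-1}(G)$ is connected, and hence equal to $G'$. Each point of $G$ thus has a single preimage, at which $\nu$ is \'etale. It follows that $\nu$ has degree one.

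We have obtained a rational map $S\dashrightarrow V$ lifting $u$. Its image is a surface not contained in $Z$, so $S$ dominates a surface in $X$. Every surface in $X$ dominates the product of some two of the factors, which is of general type. Therefore $S$ is of general type.
\end{proof}

\begin{rem}\normalfont
If Hartshorne's conjecture is true, then for large $k$ such surfaces exist through a general point of $P$. Indeed, both numbers in (\ref{margin}) tend to infinity with $k$. We may therefore assume that $\Gamma$ keeps an ample normal bundle after the ordinary blow-up of a point $x\in\Gamma$. In a covering family on this blow-up, join the multiple of the strict transform to a general member by a curve. Let $S$ be a resolution of the component of the total space passing through the general point. One fiber $F$ of $S$ maps onto $\Gamma$. It has positive degree on the exceptional divisor, so some horizontal curve $\sigma\subset S$ maps to $x$. Then $G=cF+\sigma$ is nef and big for $c\gg0$.

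So either the conjecture fails on a rational variety, or these curves have positive surfaces through a general point and all such surfaces are of general type. We do not know which alternative holds.
\end{rem}

\end{document}
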